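\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,enumitem,bm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}
\newcommand{\hrn}{\bR^n_+}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title[A short proof of a half-space Liouville theorem]{A short proof of the half-space Liouville theorem for the fully nonlinear Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu, Li and Li classified the solutions of conformally invariant second-order elliptic equations on the half space with constant boundary mean curvature, under an optimal condition on the cone. We give a short proof of their theorem in its full generality.
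\end{abstract}
\maketitle

\section{Introduction}
On a compact manifold with boundary, the fully nonlinear Yamabe problem asks for a conformal metric for which a given symmetric function of the eigenvalues of the Schouten tensor equals one, and whose boundary has a given constant mean curvature; see \cite{LL-JEMS,CLL-2}. Blow-up at a boundary point leads to the same problem on the Euclidean half space. Its solutions were classified by Chu, Li and Li \cite{CLL-2}, and the purpose of this paper is to simplify the proof of that classification.

Write $\Gamma_n\coloneqq\{\lambda\in\bR^n\mid \lambda_i>0~\forall i\}$. We consider pairs $(f,\Gamma)$, both invariant under permutations of the $\lambda_i$, such that
\begin{equation}\label{cone}
\emptyset\neq\Gamma\subsetneqq\bR^n\ \text{is an open cone with vertex}\ 0,\qquad \Gamma+\Gamma_n\subset\Gamma,
\end{equation}
\begin{equation}\label{elliptic}
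f\in C^{0,1}_{loc}(\Gamma),\qquad \p_{\lambda_i}f\geq c(K)>0\ \ \text{a.e. on each compact}\ K\subset\Gamma,\ \ \forall i,
\end{equation}
\begin{equation}\label{level}
0\notin\overline{f^{-1}(1)}.
\end{equation}
No convexity, concavity or homogeneity is required.

\subsection{Main result}
The M\"obius Hessian of a $C^2$ function $v$ is
\[
A[v]\coloneqq e^{-2v}\Big(-\nabla^2v+\nabla v\otimes\nabla v-\frac12|\nabla v|^2I\Big).
\]
For $n\geq3$, its eigenvalues $\lambda(A[v])$ are those of the Schouten tensor of $e^{2v}|dx|^2$. On $\hrn\coloneqq\{x_n>0\}$ we study
\begin{equation}\label{equ-v}
\begin{cases}
f(\lambda(A[v]))=1,\quad \lambda(A[v])\in\Gamma&\text{in}\ \overline\hrn,\\
\p_nv=c\,e^v&\text{on}\ \p\hrn.
\end{cases}
\end{equation}
Put $\lambda^*\coloneqq(1,-1,\dots,-1)$ and $\bm e\coloneqq(1,\dots,1)$.

\begin{theorem}[{\cite[Theorem 1.1]{CLL-2}}]\label{main}
Let $n\geq2$ and $c\in\bR$. Assume \eqref{cone}--\eqref{level} and $\lambda^*\notin\overline\Gamma$. Then every solution $v\in C^2(\overline\hrn)$ of \eqref{equ-v} is given by
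\begin{equation}\label{bubble}
v(x)=\log\frac{a}{1+b|x-\bar x|^2},\qquad f(2a^{-2}b\,\bm e)=1,\quad 2a^{-1}b\,\bar x_n=c,
\end{equation}
for some $a,b>0$ and $\bar x\in\bR^n$.
\end{theorem}

For the scalar curvature equation with $n\geq3$, the theorem is due to Escobar \cite{Escobar} under a decay assumption, and to Li and Zhu \cite{Li-Zhu} in general. Li and Li \cite{LL-JEMS} treated $n\geq 3$, $f\in C^1$ and $\Gamma\subset\{\sum_i\lambda_i>0\}$. For the corresponding theorems in $\bR^n$, see \cite{CGS,LL-CPAM,LL-Acta,LLL,CLL-1}. Examples in \cite{CLL-2} show that the hypothesis $\lambda^*\notin\overline\Gamma$ is sharp.

Like \cite{CLL-2}, we use moving spheres \cite{Li-Zhu,Li-Zhang}. We work with $u=e^{-v}$, a classical choice of variable in which the solutions \eqref{bubble} become paraboloids. The proof is simpler in four respects.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The main difficulty in \cite{CLL-2} is the isolated boundary singularity that a Kelvin transform creates. We obtain what is needed there from the barrier that already bounds the growth of $u$, by moving its pole in the normal direction. This replaces the second barrier construction, with its two cases according to the sign of $c$, and the M\"obius normalization \cite[Lemmas 2.1 and 2.2]{CLL-2}.
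\item The boundary condition becomes $\p_nu=-c$, so the difference of two solutions reflects to a $C^2$ function. Boundary points then need no separate treatment when two solutions are compared, and the corner Hopf lemma \cite[Lemma 10.1]{Li-Zhang} is not used.
\item One minimization both starts and continues the moving spheres. The boundary values of $u$ are then read off from a Taylor expansion, without the calculus lemmas \cite[Lemma 2.5]{Li-Zhu} and \cite[Lemma 11.3]{Li-Zhang}.
\item Radial solutions are classified by one first-order differential inequality, in place of the continuity argument in \cite[Lemma 2.3]{CLL-2}.
\end{enumerate}

Several ingredients come from earlier work. The radial barrier is that of \cite[Proposition 2.1]{CLL-2}; see also \cite{CLL-1}. Perturbing by $\epsi|y|$ at a singular point is an idea of Caffarelli, Li and Nirenberg \cite{CLN}, which \cite{CLL-2} also uses. Li and Li \cite{LL-further,LL-Acta} determined the critical radius, and the gradient at the center of the sphere, from the behavior at infinity. The final passage to a ball is as in \cite{LL-JEMS,CLL-2}, and the exclusion of one-variable solutions is adapted from \cite{CLL-2}. We prove all of these steps. Beyond elementary facts, we quote only the M\"obius invariance of $A[v]$, the strong maximum principle and the Hopf lemma.

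\subsection{More general equations}
For $p\geq0$, the same argument applies to
\begin{equation}\label{equ-p}
\begin{cases}
f(\lambda(A[v]))=e^{-pv},\quad \lambda(A[v])\in\Gamma&\text{in}\ \overline\hrn,\\
\p_nv=c\,e^v&\text{on}\ \p\hrn.
\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{CLL-2}}]\label{general}
Let $n\geq2$, $p\geq0$ and $c\in\bR$. Assume \eqref{cone}, \eqref{elliptic} and $\lambda^*\notin\overline\Gamma$. If a solution $v\in C^2(\overline\hrn)$ of \eqref{equ-p} is not a function of $x_n$ alone, then $p=0$ and $v$ is given by \eqref{bubble}.
\end{theorem}

\subsection{Notations}
We write $x=(x',x_n)$, $\bm{e_n}=(0,\dots,0,1)$ and $B_R^+(x)=B_R(x)\cap\hrn$, and omit the center when it is the origin. Matrices are real and symmetric, and are ordered as quadratic forms. The eigenvalues $\lambda(M)$ are listed in decreasing order, so each is a nondecreasing function of $M$.

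\subsection{Organization of the paper}
Theorem \ref{main} is proved in \S\ref{sec-main}. The changes needed for Theorem \ref{general} are given in \S\ref{sec-general}.

\section{Proof of Theorem \ref{main}}\label{sec-main}
Throughout this section, the hypotheses of Theorem \ref{main} are in force and $u\coloneqq e^{-v}$. Then
\[
A[v]=S[u]\coloneqq u\nabla^2u-\frac12|\nabla u|^2I.
\]
With $\cU\coloneqq\{M\mid\lambda(M)\in\Gamma\}$ and $F(M)\coloneqq f(\lambda(M))$, problem \eqref{equ-v} reads
\begin{equation}\label{equ-u}
F(S[u])=1,\ \ S[u]\in\cU\quad\text{in}\ \overline\hrn,\qquad \p_nu=-c\quad\text{on}\ \p\hrn.
\end{equation}

By \eqref{cone}, the open cone $\cU$ does not contain $0$, and $N\geq M\in\cU$ implies $N\in\cU$. Since $\lambda^*\notin\overline\Gamma$, we can fix $\gamma>0$ with $(1+2\gamma,-1,\dots,-1)\notin\Gamma$. These are the eigenvalues of
\[
E_\omega\coloneqq2(1+\gamma)\,\omega\otimes\omega-I,\qquad|\omega|=1.
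\]
Hence
\begin{equation}\label{forbidden}
M\leq sE_\omega\ \text{for some}\ s\geq0\quad\Longrightarrow\quad M\notin\cU.
\end{equation}

The inversion in the sphere $\p B_R(x)$ and the associated Kelvin transform are
\[
\varphi_{x,R}(y)\coloneqq x+\frac{R^2(y-x)}{|y-x|^2},\qquad u_{x,R}(y)\coloneqq\frac{|y-x|^2}{R^2}\,u(\varphi_{x,R}(y)).
\]
Thus $u_{x,R}^{-2}|dy|^2$ is the pull-back of $u^{-2}|dy|^2$ by $\varphi_{x,R}$. The Kelvin transform is a linear, order-preserving involution, and it fixes the function $|y-x|$. M\"obius invariance (see \cite{LL-CPAM,LLL}) is the identity
\begin{equation}\label{invariance}
\lambda(S[u_{x,R}])=\lambda(S[u])\circ\varphi_{x,R}.
\end{equation}
If $x\in\p\hrn$, the chain rule gives $\p_nu_{x,R}=(\p_nu)\circ\varphi_{x,R}=-c$ on $\p\hrn\setminus\{x\}$. In that case $u_{x,R}$ solves \eqref{equ-u} away from $x$.

The proof rests on two propositions. The first concerns the number
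\[
\beta\coloneqq\limsup_{y\in\overline\hrn,\ |y|\to\infty}\frac{u(y)}{|y|^2}\in[0,\infty].
\]

\begin{proposition}\label{growth}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\beta<\infty$.
\item If $z\in\bR^n$ and $u(y)<\beta|y-z|^2$ for all large $y\in\overline\hrn$, then $2\beta z_n\leq c$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{hopf}
Let $x\in\p\hrn$ and $R>0$. Suppose that $d\coloneqq u-u_{x,R}$ is nonnegative and not identically zero on $\overline{B_R^+(x)}\setminus\{x\}$. Then on this set, with $r=|y-x|$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d>0$ where $r<R$, and $\p_rd<0$ where $r=R$;
\item $d\geq\epsi r$ near $x$, for some $\epsi>0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{growth}]
For $z\in\bR^n$, $R>|z|$ and $\alpha>0$, put
\[
q(y)\coloneqq\alpha|y-z|^2,\qquad D\coloneqq\overline\hrn\setminus B_R(z).
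\]
We claim that if $u\leq q$ on $D\cap\p B_R(z)$, but not on all of $D$, then
\begin{equation}\label{contact}
2\alpha z_n\,\tau^{1+\gamma}\leq c\quad\text{for some value $\tau>1$ taken by $u/q$ on $D$.}
\end{equation}

Indeed, $u^{-\gamma}-q^{-\gamma}$ is negative somewhere in $D$, and its lower limit at infinity is nonnegative. It therefore attains a negative minimum at a point $y\in D$ with $|y-z|>R$. Let $\tau\coloneqq u(y)/q(y)>1$ and $\omega\coloneqq(y-z)/|y-z|$.

Suppose that $y_n>0$. The first derivative test at $y$ gives $\nabla u=\tau^{1+\gamma}\nabla q$. Since $|\nabla q|^2=4\alpha q$, it follows that
\[
(1+\gamma)\nabla u\otimes\nabla u-\frac12|\nabla u|^2I=\frac12|\nabla u|^2E_\omega=2\alpha u\,\tau^{1+2\gamma}E_\omega.
\]
The second derivative test gives $\nabla^2(u^{-\gamma})\geq\nabla^2(q^{-\gamma})=2\alpha\gamma q^{-1-\gamma}E_\omega$, that is,
\[
u\nabla^2u-(1+\gamma)\nabla u\otimes\nabla u\leq-2\alpha u\,\tau^{1+\gamma}E_\omega.
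\]
Adding these, we get $S[u]\leq2\alpha u\,\tau^{1+\gamma}(\tau^\gamma-1)E_\omega$, which \eqref{forbidden} excludes. Hence $y_n=0$. Now $\p_n(u^{-\gamma}-q^{-\gamma})(y)\geq0$ says that $-c\leq\tau^{1+\gamma}\p_nq(y)=-2\alpha z_n\tau^{1+\gamma}$. This is \eqref{contact}.

(a) Take $z=\bm{e_n}$, $R=2$, and $\alpha>|c|$ so large that $u\leq q$ on $D\cap\p B_R(z)$. Then \eqref{contact} is impossible, so $u\leq q$ on $D$ and $\beta\leq\alpha$.

(b) The hypothesis forces $\beta>0$. Fix $R$ so that $u<\beta|y-z|^2$ on $D$. If $\alpha<\beta$ is close to $\beta$, then $u\leq q$ on $D\cap\p B_R(z)$, but not on all of $D$, by the definition of $\beta$. Thus \eqref{contact} holds with $1<\tau<\beta/\alpha$. Let $\alpha\to\beta$.
\end{proof}

Since $f$ is only Lipschitz and $\Gamma$ need not be convex, we record how to linearize $F$ before proving Proposition \ref{hopf}.

\begin{lemma}\label{linear}
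For each compact $K\subset\cU$ there is $\Lambda\geq1$ such that, for all $M,N\in K$,
\[
F(M)-F(N)=\tr\big(T(M-N)\big)\quad\text{for some matrix $T$ with}\ \Lambda^{-1}I\leq T\leq\Lambda I.
\]
In particular, $F$ is nondecreasing on $\cU$.
\end{lemma}

\begin{proof}
Let $\ell$ be the diameter of $K$ in the operator norm. Near the compact set $\lambda(K)+[0,\ell]^n\subset\Gamma$ we have $\Lambda^{-1}\leq\p_{\lambda_i}f\leq\Lambda$ a.e., for some $\Lambda$. Split $M-N=X^+-X^-$ into its positive and negative parts, and put $Y\coloneqq N+X^+=M+X^-$. The entries of $\lambda(Y)-\lambda(N)$ lie in $[0,\ell]$ and sum to $\tr X^+$; the same holds with $M$ and $X^-$. Integrating along segments, after mollifying $f$, we get
\[
F(Y)-F(N)=t^+\tr X^+,\qquad F(Y)-F(M)=t^-\tr X^-,\qquad t^\pm\in[\Lambda^{-1},\Lambda].
\]
Let $T$ be $t^+I$ on the range of $X^+$ and $t^-I$ on its kernel.
\end{proof}

We use the strong maximum principle and the Hopf lemma \cite[Lemma 3.4 and Theorem 3.5]{GT} in the following form. Let $L=a_{ij}\p_{ij}+b_i\p_i+b_0$ be uniformly elliptic with bounded coefficients on each compact subset of $\overline{B_R}\setminus\{0\}$. Let $d\in C^2(\overline{B_R}\setminus\{0\})$ satisfy $d\geq0$, $d\not\equiv0$, $Ld\leq0$, and $d=0$ on $\p B_R$. Then $d>0$ in $B_R\setminus\{0\}$ and $\p_rd<0$ on $\p B_R$. The coefficients need not be continuous, and the sign of $b_0$ is immaterial because $b_0$ can be replaced by $\min\{b_0,0\}$.

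\begin{proof}[Proof of Proposition \ref{hopf}]
We may take $x=0$. Writing $\tilde u\coloneqq u_{0,R}$, we have
\begin{equation}\label{difference}
S[u]-S[\tilde u]=\tilde u\,\nabla^2d+d\,\nabla^2u-\frac12\big(\nabla(u+\tilde u)\cdot\nabla d\big)I.
\end{equation}
Since $\p_nd=0$ on $\p\hrn\setminus\{0\}$, the even extension of $d$ in $y_n$ belongs to $C^2(\bR^n\setminus\{0\})$. We still call it $d$.

(a) As $F(S[u])=F(S[\tilde u])$, Lemma \ref{linear} and \eqref{difference} give an equation $Ld=0$ for $y_n\geq0$, with $L$ as above. Reflecting the coefficients extends it to $\overline{B_R}\setminus\{0\}$. Since $d=0$ on $\p B_R$, (a) follows.

(b) Let $m\coloneqq\frac12\min_{\overline{B_R^+}}u$. Let $K\subset\cU$ be a compact neighborhood of $S[u](\overline{B_R^+})$, and let $\Lambda$ be given by Lemma \ref{linear}. We will choose $\delta\in(0,R)$ first and $\epsi\in(0,1)$ afterwards. By (a), we may require that $\epsi\delta<m$ and that $d>\epsi\delta$ on $\p B_\delta$.

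Suppose that $d-\epsi|y|$ is negative somewhere in $B_\delta\setminus\{0\}$. Its lower limit at $0$ is nonnegative, so it attains a negative minimum at some $y\in B_\delta\setminus\{0\}$. By evenness we may assume $y_n\geq0$. At this point, for a unit vector $\xi\perp y$,
\[
0<d<\epsi\delta,\qquad\tilde u=u-d\geq m,\qquad|\nabla d|=\epsi,\qquad\nabla^2d\geq\epsi\nabla^2|y|\geq\frac\epsi\delta\,\xi\otimes\xi.
\]
Hence \eqref{difference} yields, at $y$,
\[
S[\tilde u]\leq N\coloneqq S[u]+\epsi\Big(CI-\frac m\delta\,\xi\otimes\xi\Big),
\]
where $C$ depends only on $R$ and the $C^2$ norm of $u$ on $\overline{B_R^+}$. If $\epsi$ is small in terms of $\delta$, then $N\in K$, and Lemma \ref{linear} gives
\begin{equation}\label{gain}
F(S[\tilde u])-F(S[u])\leq F(N)-F(S[u])\leq\epsi\Big(n\Lambda C-\frac m{\Lambda\delta}\Big).
\end{equation}
The left side is zero, and the right side is negative if $\delta$ was chosen small. With these choices, therefore, $d\geq\epsi|y|$ in $B_\delta\setminus\{0\}$.
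\end{proof}

The last ingredient is the classification of radial solutions.

\begin{lemma}\label{radial}
If $w\in C^2(B_R)$ is a positive radial solution of $F(S[w])=1$, $S[w]\in\cU$, then $w=\alpha_0+\alpha_1|y|^2$ for some constants $\alpha_0,\alpha_1$.
\end{lemma}

\begin{proof}
At the point $(r,0,\dots,0)$ we have $S[w]=\diag(k_1,k_2,\dots,k_2)$, where
\[
k_1=ww''-\frac12(w')^2,\qquad k_2=\frac{ww'}r-\frac12(w')^2.
\]
Both are continuous at $r=0$, with a common value $\kappa$. Differentiation gives
\[
k_2'=(k_1-k_2)\Big(\frac1r-\frac{w'}w\Big),\qquad 0<r<R.
\]
Fix $\rho<R$. For $r\leq\rho$, Lemma \ref{linear} applied to $S[w]$ and $\kappa I$ shows that $k_1-k_2=-\sigma\,(k_2-\kappa)$, where $\sigma=\sigma(r)=\tr T/T_{11}\in[1,n\Lambda^2]$. Thus $J\coloneqq(k_2-\kappa)^2$ satisfies
\[
J'=2\sigma\Big(\frac{w'}w-\frac1r\Big)J\leq CJ\quad\text{on}\ (0,\rho],\qquad J(0)=0.
\]
So $J\equiv0$ and $k_1\equiv k_2$. This means that $w''=w'/r$, and the lemma follows.
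\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{growth}(a), $\beta$ is finite. Given $x\in\p\hrn$, set
\[
G(r,\theta)\coloneqq\frac{u(x+r\theta)}r,\qquad r>0,\quad|\theta|=1,\quad\theta_n\geq0,
\]
so that
\begin{equation}\label{rays}
(u-u_{x,R})(x+r\theta)=r\big[G(r,\theta)-G(R^2/r,\theta)\big].
\end{equation}

\textbf{Step 1:} For every $x\in\p\hrn$,
\begin{equation}\label{spheres}
G(r,\theta)\geq G(s,\theta)\quad\text{whenever}\ 0<r<s\ \text{and}\ \beta rs<u(x).
\end{equation}

Suppose not. Let $R^2$, with $R\geq0$, be the infimum of $rs$ over all triples $(r,s,\theta)$ with $0<r<s$ and $G(r,\theta)<G(s,\theta)$. Then $\beta R^2<u(x)$. Take a minimizing sequence with $(r_j,s_j,\theta_j)\to(\bar r,\bar s,\bar\theta)$, where $0\leq\bar r\leq\bar s\leq\infty$.

If $\bar s=\infty$, then $\bar r=0$, and
\[
u(x+r_j\theta_j)<r_js_j\,\frac{u(x+s_j\theta_j)}{s_j^2}
\]
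gives $u(x)\leq\beta R^2$, which is false. Also $\bar s\neq0$, because $\p_rG<0$ for small $r$, uniformly in $\theta$. So $G(r_j,\theta_j)<G(s_j,\theta_j)$ stays bounded, which forces $\bar r>0$. We conclude that
\[
\bar r\bar s=R^2>0,\qquad G(\bar r,\bar\theta)\leq G(\bar s,\bar\theta).
\]

By \eqref{rays}, the definition of $R$ and continuity, $u\geq u_{x,R}$ on $\overline{B_R^+(x)}\setminus\{x\}$. The two functions are not identical, since $\limsup_{y\to x}u_{x,R}(y)=\beta R^2<u(x)$. By Proposition \ref{hopf}(a) and \eqref{rays},
\[
G(r,\bar\theta)>G(R^2/r,\bar\theta)\quad\text{for}\ 0<r<R,\qquad\p_rG(R,\bar\theta)<0.
\]
The first inequality rules out $\bar r<\bar s$. The second rules out $\bar r=\bar s=R$, because $\p_rG(\cdot,\theta_j)$ is positive somewhere in $(r_j,s_j)$. This proves \eqref{spheres}.

\medskip
\textbf{Step 2:} $\beta>0$.

Suppose that $\beta=0$. Then \eqref{spheres} gives $\p_rG\leq0$, that is,
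\[
(y-x)\cdot\nabla u(y)\leq u(y)\quad\text{for all}\ y\in\overline\hrn,\ x\in\p\hrn.
\]
The left side is affine in $x'\in\bR^{n-1}$, so $\p_iu(y)=0$ for $i<n$. Hence $u$ is a function of $t=y_n$ alone, and
\[
S[u]=\frac12(u')^2E_{\bm{e_n}}+\big(uu''-(1+\gamma)(u')^2\big)\,\bm{e_n}\otimes\bm{e_n}.
\]
By \eqref{forbidden}, $uu''>(1+\gamma)(u')^2$. So $u$ is convex and $u^{-\gamma}$ is concave. A positive concave function on $[0,\infty)$ is nondecreasing, so $u$ is nonincreasing. Therefore $u$ is bounded, $u'(t)\to0$ as $t\to\infty$, and $u''(t_j)\to0$ along some sequence $t_j\to\infty$. Then $S[u](t_j)\to0$, contrary to \eqref{level}.

\medskip
\textbf{Step 3:} There is a point $z\in\bR^n$ such that, for every $x\in\p\hrn$,
\begin{equation}\label{symmetric}
u\equiv u_{x,R(x)}\quad\text{and}\quad\nabla u(x)=2\beta(x-z),\qquad\text{where}\ R(x)\coloneqq\sqrt{u(x)/\beta}.
\end{equation}

Fix $x$, and put $R\coloneqq R(x)$ and $z\coloneqq x-\nabla u(x)/(2\beta)$. The boundary condition gives $2\beta z_n=c$. By Taylor's formula for $u$ at $x$, as $|y|\to\infty$,
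\begin{equation}\label{expansion}
u_{x,R}(y)=\beta|y-x|^2+\nabla u(x)\cdot(y-x)+O(1)=\beta|y-z|^2+O(1).
\end{equation}

By Step 1 and continuity, $u\geq u_{x,R}$ on $\overline{B_R^+(x)}\setminus\{x\}$. Suppose that equality does not hold identically. Proposition \ref{hopf}(b) then gives $u-u_{x,R}\geq\epsi|y-x|$ near $x$. Its Kelvin transform is the inequality $u_{x,R}-u\geq\epsi|y-x|$ near infinity. With \eqref{expansion}, we find that for large $y$,
\[
u(y)\leq\beta|y-z|^2-\epsi|y|+O(1)<\beta\Big|y-z-\frac{\epsi}{4\beta}\,\bm{e_n}\Big|^2.
\]
Proposition \ref{growth}(b) now yields $2\beta z_n+\epsi/2\leq c$, a contradiction.

So $u=u_{x,R}$ on the punctured half ball and, by taking Kelvin transforms, on all of $\overline\hrn\setminus\{x\}$. By \eqref{expansion},
\begin{equation}\label{asymptotic}
u(y)=\beta|y-z|^2+O(1)\quad\text{in}\ \overline\hrn.
\end{equation}
At most one point $z$ has this property, since a nonconstant affine function is unbounded on $\hrn$. Thus $z$ is independent of $x$, and \eqref{symmetric} holds.

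\medskip
\textbf{Step 4:} $v$ is given by \eqref{bubble}.

Integrating the second identity in \eqref{symmetric} along $\p\hrn$ and using $u>0$, we get
\[
R(x)^2=|x'-z'|^2+h^2\quad\text{for some}\ h>0.
\]
Hence the spheres $\p B_{R(x)}(x)$, $x\in\p\hrn$, are exactly the spheres through $P\coloneqq(z',-h)$ and $Q\coloneqq(z',h)$. By \eqref{symmetric}, the inversion in each of them is an isometry of $u^{-2}|dy|^2$.

The inversion $\varphi_{P,2h}$ fixes $Q$ and maps $\hrn$ onto $B_{2h}(Q)$. It takes these spheres to the hyperplanes that contain $Q$ but not $P$, and conjugates the inversions in the spheres to the reflections in the hyperplanes. So $w\coloneqq u_{P,2h}\in C^2(B_{2h}(Q))$ is symmetric in these hyperplanes and, by continuity, in every hyperplane through $Q$. In other words, $w$ is radial about $Q$. By \eqref{invariance} and Lemma \ref{radial}, $w=\alpha_0+\alpha_1|y-Q|^2$.

Kelvin transforms preserve the linear span of $1,y_1,\dots,y_n,|y|^2$, so $u=w_{P,2h}$ lies in this span. By \eqref{asymptotic}, there is a constant $\mu$ such that
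\[
u(y)=\beta|y-z|^2+\mu,\qquad S[u]=2\beta\mu I.
\]
Here $\mu>0$ by \eqref{forbidden}, and $f(2\beta\mu\,\bm e)=1$ and $2\beta z_n=c$ by \eqref{equ-u}. This is \eqref{bubble} with $a=1/\mu$, $b=\beta/\mu$ and $\bar x=z$.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec-general}
We keep the notation of \S\ref{sec-main}. Condition \eqref{level} was used there only in the last sentence of Step 2.

\begin{proof}[Proof of Theorem \ref{general}]
The equation is now $F(S[u])=u^p$. Proposition \ref{growth} still holds, as its proof uses only $S[u]\in\cU$ and the boundary condition.

Proposition \ref{hopf} also holds. By \eqref{invariance}, $\tilde u=u_{x,R}$ satisfies
\begin{equation}\label{kelvin-p}
F(S[\tilde u])=\big(R/|y-x|\big)^{2p}\,\tilde u^p.
\end{equation}
On the punctured half ball, where $0<\tilde u\leq u$, we therefore have
\[
F(S[u])-F(S[\tilde u])\leq u^p-\tilde u^p=\eta\,d,\qquad\eta\coloneqq p\int_0^1(\tilde u+td)^{p-1}\,dt.
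\]
The function $\eta$ is bounded wherever $\tilde u$ is bounded away from zero. In part (a) we obtain $(L-\eta)d\leq0$, to which the maximum principle applies as before. In part (b), $\tilde u\geq m$ and $d<\epsi R$ at the minimum point. So the left side of \eqref{gain} is at least $-C'\epsi$, with $C'$ independent of $\delta$ and $\epsi$, and a small $\delta$ again gives a contradiction.

Steps 1 and 3 use the interior equation only through the two propositions. If $\beta=0$, the beginning of Step 2 shows that $v$ depends on $x_n$ alone, which we have excluded. So $\beta>0$, and Step 3 gives $u\equiv u_{x,R(x)}$. Comparing \eqref{kelvin-p} with $F(S[u])=u^p$, we find $p=0$. Step 4 then gives \eqref{bubble}.
\end{proof}

\end{document}
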